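\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\title{Time-Uniform Stability and Uniqueness of Large BV Solutions\\ in a Model of Granular Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional Hadeler--Kuttler system for the thickness $h$ of a rolling layer of grains and the slope $p$ of the bed below it. Amadori and Shen constructed global solutions with large total variation when $h$ is small. Ancona, Caravenna and Christoforou obtained Lipschitz dependence on the data in $L^1$ when $p-1$ is also small, with a constant that grows exponentially in time, and asked whether the constant is in fact bounded.

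We prove that it is. We also replace the two smallness assumptions by a single one, on the product $\|h\|_\infty\|p-1\|_\infty$. This covers all slopes allowed by Amadori and Shen, as well as thick layers on a nearly critical slope. The solutions are unique among entropy solutions obeying bounds of the same type, and they converge to asymptotic profiles which depend Lipschitz continuously on the data. The proof estimates the shifts of the fronts in a front tracking scheme, using weights whose leading factor is common to the two families.
\end{abstract}

\noindent\textit{Keywords:} balance laws, granular flow, large total variation, $L^1$ stability, uniqueness.

\noindent\textit{2020 MSC:} 35L65, 76T25, 35B35.

\section{Introduction}

In the model of Hadeler and Kuttler \cite{HK}, grains roll in a layer of thickness $h\ge0$ over a bed at rest. In one space dimension, if the bed has slope $p>0$, the equations are
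\begin{equation}\label{sys}
h_t-(hp)_x=(p-1)h,\qquad p_t+\big((p-1)h\big)_x=0 .
\end{equation}
The bed is eroded where $p>1$ and grows where $p<1$. We write $q=p-1$ throughout. The system is strictly hyperbolic. Its first field loses genuine nonlinearity on $q=0$, its second on $h=0$, and its source is not dissipative.

Shen \cite{Sh} found global smooth solutions for special data. Amadori and Shen \cite{AS} proved global existence for data with bounded total variation and $L^1$ norm, with $p$ bounded away from zero and $\|h\|_\infty$ small; see also \cite{BDS}. The closest earlier work is that of Ancona, Caravenna and Christoforou \cite{ACC}. Assuming in addition that $\|q\|_\infty$ is small, they adapt the Lyapunov functional of \cite{LY,BLY} and obtain a solution operator with
\[
\|\cP_t\bar u-\cP_t\bar v\|_{L^1}\le Le^{Ct}\|\bar u-\bar v\|_{L^1}.
\]
They leave open whether the exponential factor is needed.

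Our main result, Theorem \ref{main}, improves on this in three ways.
\begin{itemize}
\item[(i)] The Lipschitz constant does not depend on time.
\item[(ii)] Only $\|h\|_\infty\|q\|_\infty$ has to be small. The slope may therefore have large oscillations, as in \cite{AS}. The layer may also be thick if the slope is nearly critical, a case not covered by the existence theorem of \cite{AS}.
\item[(iii)] Every entropy solution with values in the domain is a trajectory of $\cP$, however it was constructed.
\end{itemize}
Some restriction on the size of the data is needed, because even a smooth solution can reach $p=0$ in finite time. A bound on the $L^1$ norm is needed for (i). Both facts are shown in Section \ref{S:sharp}. We do not know whether the smallness assumption can be dropped for data with $p\ge1$ everywhere.

We use the homotopy method of Bressan and Colombo \cite{BC}: the distance between two solutions is estimated through the shifts of the fronts along a path joining them. From \cite{BC} we also take the idea of a Riemann solver which cuts rarefactions along a grid and places weak shocks on rarefaction curves. The method has been applied to Temple systems with large variation in \cite{BB,Bi}, and to genuinely nonlinear systems with small oscillation in \cite{BMV}. The source is treated by splitting, as in \cite{DH}. Its control rests on the observation of \cite{AS} that $h$ and $q$ travel with different speeds. Weighting a $1$-wave by its distance from $q=0$ also goes back to \cite{AS}, and exponential weights are used in \cite{ACC}. We use no estimate from \cite{AS} or \cite{ACC}.

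Three points require new arguments. First, when both families have large variation, each produces shifts in the other with a gain that is not small. Separate weights then lead to circular conditions. We give both families the same leading weight, the exponential of the amount of $2$-waves on the left. This works because a $2$-shock never reopens into a fan, whereas a $1$-shock may do so. Second, the source produces a similar feedback, which we control by a second common weight built from the masses of $h$ and $|q|$. Third, the homotopy method requires the approximate solution to depend continuously on the positions of its fronts. We prove this by induction on the Glimm functional.

Section \ref{S:prel} describes the scheme and states the results. Section \ref{S:int} contains the interaction estimates and Section \ref{S:apriori} the a priori bounds. Section \ref{S:stab} proves the stability of the scheme. In Section \ref{S:limit} we pass to the limit and prove uniqueness, and Section \ref{S:sharp} discusses the hypotheses. The wave curves are analyzed in Appendix \ref{A:curves}, and interactions are counted in Appendix \ref{A:count}.

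\section{Preliminaries and main results}\label{S:prel}

Set $u=(h,q)$, $|u|=|h|+|q|$, $F(u)=(-hp,qh)$ and $g(u)=(qh,0)$, so that \eqref{sys} reads $u_t+F(u)_x=g(u)$. The matrix $A=DF$ has eigenvalues
\[
\lambda_{1,2}=\tfrac12\Big(h-p\mp\sqrt{(p-h)^2+4h}\Big).
\]
The homogeneous system $u_t+F(u)_x=0$ is invariant under
\begin{equation}\label{sym}
(h,q,x)\mapsto(q,h,-x-t).
\end{equation}
This map exchanges the two families, and it exchanges left and right.

\subsection{Wave curves and wave sizes}

Let $Q$ be constant along $1$-rarefaction curves, with $Q=q$ on $h=0$. Let $H$ be constant along $2$-rarefaction curves, with $H=h$ on $q=0$. Then $U=(H,Q)$ are smooth coordinates near the cross $\{hq=0,\ h>-1,\ q>-1\}$. We work in boxes
\[
B_R(a,b)=\big\{0\le H\le a,\ \ |Q|\le b,\ \ Q\ge-1+1/R\big\},\qquad 0<a,b\le R,\quad ab\le\eps .
\]
The positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $R$. Constants $C_*$ may also depend on a bound for the total variation. The number $\eps$ is small in terms of $R$ and of that bound. We double $R,a,b$ without comment when an estimate is needed on a larger box.

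The \emph{base state} of a $1$-wave is its left state, and we set $\sigma=H^r-H^\ell$ and $z=Q^\ell$. The base state of a $2$-wave is its right state, and we set $\sigma=Q^\ell-Q^r$ and $z=H^r$. These definitions correspond under \eqref{sym}, so we often write formulas for the first family only. We call $\sigma$ the size of the wave and $|\sigma|$ its strength. Note that $|z\sigma|\le2\eps$. A wave is a \emph{shock} if $\sigma<0\le z$ or $z<0<\sigma$, and a \emph{rarefaction} otherwise. We put
\[
d=\max\{-z\sigma,0\}.
\]

\begin{lemma}\label{curves}
The following hold near the cross, with remainders that are smooth multiples of the indicated quantities.
\begin{itemize}
\item[(a)] $H=hp(1+O(hq))$, \ $Q=q(1+h)(1+O(hq))$, \ $\partial_h\log|Q|=(h+p)^{-1}+O(hq)$, \ $\lambda_1=-p+O(hq)$, \ $\lambda_2=h+O(hq)$.
\item[(b)] $c\le\partial_H\lambda_1/Q\le C$.
\item[(c)] The Rankine--Hugoniot $1$-jump with base state $(H,z)$ and size $\sigma$ has right state and speed
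\[
(H+\sigma,\ z+z^2\sigma^3\phi),\qquad \frac1\sigma\int_H^{H+\sigma}\lambda_1(k,z)\,dk+z^2\sigma^2\psi ,
\]
where $\phi,\psi$ are smooth functions of $(H,z,\sigma)$. It satisfies the Lax inequalities if and only if $z\sigma\le0$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{A:curves}. Where necessary, we extend $\phi$ and $\psi$ smoothly.

\subsection{The Riemann solver and the approximate solutions}

Fix $0<s\le\eps$, and a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. Put
\[
D(H,z,\sigma)=\chi(z\sigma/s)\,z^2\sigma^3\phi,\qquad E(H,z,\sigma)=\chi(z\sigma/s)\,z^2\sigma^2\psi .
\]
Both vanish unless $d>s$, in which case the wave is called \emph{active}. Uniformly in $s$,
\begin{equation}\label{der}
|\partial_H^i\partial_z^j\partial_\sigma^kD|+|\partial_H^i\partial_z^j\partial_\sigma^k(\sigma E)|\le C|z|^{2-j}|\sigma|^{3-k},\qquad i+j+k\le2 .
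\end{equation}

An approximate $1$-wave joins $(H,z)$ to $(H+\sigma,z+D)$. A shock forms a single \emph{front}. A rarefaction is cut into fronts at the points of the grid $s^2\mathbb Z$. A front has speed
\begin{equation}\label{speed}
\Lambda=\frac1\sigma\int_H^{H+\sigma}\lambda^s(k,z)\,dk+E(H,z,\sigma),
\end{equation}
where $\lambda^s(k,z)$ is $\lambda_1$ evaluated at $z$ and at the midpoint of the grid cell containing $k$. Waves of the second family are defined through \eqref{sym}. Each front differs from the exact jump with the same base state and size by $O(s^2|\sigma|)$ in the states, and by $O(s^2)$ in the speed. The speeds of the two families are uniformly separated.

The middle state of the Riemann problem $(U^\ell,U^r)$ is defined by
\begin{equation}\label{RP}
Q^m=Q^\ell+D(H^\ell,Q^\ell,H^m-H^\ell),\qquad H^m=H^r+D(Q^r,H^r,Q^m-Q^r).
\end{equation}
By \eqref{der} this is a fixed point problem for a contraction with constant $O(\eps^2)$. Moreover $Q^m=Q^\ell(1+O(\eps))$ and $H^m=H^r(1+O(\eps))$. We call the resulting sequence of fronts the \emph{fan} of $(U^\ell,U^r)$. As $s\to0$ it converges to the Lax solution of the homogeneous Riemann problem.

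For piecewise constant $\bar u$ with compact support, $S^s_t\bar u$ is obtained by replacing every jump by its fan, at time $0$ and whenever fronts meet. With $\Gamma(h,q)=(h+sqh,q)$ and $t_k=ks$, the approximate solution of \eqref{sys} is
\[
P^s_t\bar u=S^s_{t-t_k}(\Gamma S^s_s)^k\bar u,\qquad t_k\le t<t_{k+1}.
\]

\subsection{The Glimm functional}

A \emph{chain} is a finite sequence of states in which consecutive states are joined by one front. No positions are attached to it. A \emph{block} is a set of consecutive fronts of a chain. Two adjacent fronts are \emph{irreducible} in two cases: if they are a $1$-front followed by a $2$-front, or if they are rarefaction fronts of one family which meet at a grid point. Otherwise they are \emph{reducible}. A block is a fan exactly when it has no reducible pair.

An \emph{interaction} replaces a reducible pair by the fan of its outer states. A \emph{collision} does the same for any block. We set
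\[
V=\sum_\alpha|\sigma_\alpha|,\qquad \mathcal Q=\sum|\sigma_\alpha\sigma_\beta|,\qquad \mathcal R=\sum_\alpha d_\alpha|\sigma_\alpha|,\qquad \cG=V+K\mathcal Q-\mathcal R .
\]
The sum in $\mathcal Q$ runs over pairs in which a $2$-front lies to the left of a $1$-front, and $K=K(R)$ is large. Since $\mathcal R\le2\eps V$, we have $\cG\ge V/2$. For a state or a front, $\cA_1$ denotes the total strength of the $1$-fronts to its right, and $\cA_2$ that of the $2$-fronts to its left.

\subsection{Main results}

For $M\ge2$ and $\delta>0$, let
\[
\cD(M,\delta)=\big\{(h,q):\ h\ge0,\ \ p\ge1/M,\ \ \TV(u)\le M,\ \ \|u\|_{L^1}\le M,\ \ \|h\|_\infty\|q\|_\infty\le\delta\big\}.
\]
An \emph{entropy solution} is a distributional solution $u\in C([0,T];L^1)$ with uniformly bounded total variation, such that for a.e.\ $t$ every approximate jump at time $t$ satisfies $\lambda_k(u^\ell)\ge\lambda\ge\lambda_k(u^r)$ for $k=1$ or $k=2$. Here $\lambda$ is the speed of the jump.

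\begin{theorem}\label{approx}
For each $M\ge2$ there are $\delta'_M,M^*,L>0$ with the following property. Let $T>0$ and $s\le s_0(M,T)$, and let $\bar u,\bar v\in\cD(M,\delta'_M)$ be piecewise constant with compact support. Then $u(t)=P^s_t\bar u$ is defined on $[0,T]$ and has finitely many fronts. For $t\le T$,
\begin{equation}\label{bounds}
\TV(u(t))+\|u(t)\|_{L^1}\le M^*,\quad p\ge\frac1{M^*},\quad \|h\|_\infty\le M^*\|\bar h\|_\infty,\quad \|q\|_\infty\le M^*\|\bar q\|_\infty ,
\end{equation}
and
\begin{equation}\label{lips}
\|P^s_t\bar u-P^s_t\bar v\|_{L^1}\le L\|\bar u-\bar v\|_{L^1}.
\end{equation}
\end{theorem}

\begin{theorem}\label{main}
There is a map $(t,\bar u)\mapsto\cP_t\bar u$ with the following property. For each $M\ge2$ there are $\delta_M,M^*,L>0$ such that, for all $\bar u,\bar v\in\cD(M,\delta_M)$ and all $t,\tau\ge0$:
\begin{itemize}
\item[(i)] $u(t)=\cP_t\bar u$ is an entropy solution of \eqref{sys} with $u(0)=\bar u$, and it satisfies \eqref{bounds};
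\item[(ii)] $\cP_{t+\tau}\bar u=\cP_t\cP_\tau\bar u$;
\item[(iii)] $\|\cP_t\bar u-\cP_\tau\bar v\|_{L^1}\le L\big(\|\bar u-\bar v\|_{L^1}+|t-\tau|\big)$;
\item[(iv)] every entropy solution $w$ with $w(t)\in\cD(M,\delta_M)$ for $0\le t\le T$ satisfies $w(t)=\cP_tw(0)$;
\item[(v)] the limits $q_\infty=\lim_{t\to\infty}q(t,\cdot)$ and $h_\infty=\lim_{t\to\infty}h(t,\cdot-t)$ exist in $L^1$, and the map $\bar u\mapsto(h_\infty,q_\infty)$ is $L$-Lipschitz in $L^1$.
\end{itemize}
\end{theorem}

The solutions of \cite{AS} and \cite{ACC} have uniformly bounded variation and $L^1$ norm, and their slope is bounded away from zero. Their thickness is as small as we wish if $\|\bar h\|_\infty$ is small enough; see \cite[Sections 2 and 3]{ACC}. Since $M$ is arbitrary in (iv), they are then trajectories of $\cP$. Thus (iii) answers the question asked in \cite{ACC}.

\section{Basic interaction estimates}\label{S:int}

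To an interaction of fronts $\alpha,\beta$ we assign an amount $I$. If the families differ, $I=|\sigma_\alpha\sigma_\beta|$. If they agree, let $\alpha$ be the front whose base state is an outer state, and put $z=z_\alpha$. Then $I=|z\sigma_\alpha\sigma_\beta|$ for two shocks, $I=\min\{|\sigma_\alpha|,|\sigma_\beta|\}$ for a shock and a rarefaction, and $I=0$ for two rarefactions.

An interaction within one family is called \emph{inactive} if three waves are inactive: $\alpha$, $\beta$, and the wave with the base state of $\alpha$ and size $\sigma_\alpha+\sigma_\beta$. Otherwise it is called active.

\begin{lemma}[Interaction estimates]\label{inter}\
\begin{itemize}
\item[(a)] If a $1$-front $\alpha$ meets a $2$-front $\beta$, the outgoing sizes satisfy
\[
|\sigma'_\alpha-\sigma_\alpha|+|\sigma'_\beta-\sigma_\beta|\le C\eps I .
\]
Each outgoing $1$-front has speed $\Lambda_\alpha+O(\sigma_\beta)$, and each outgoing $2$-front has speed $\Lambda_\beta+O(\sigma_\alpha)$. The outgoing $2$-wave has several fronts only if $|\sigma_\beta|\le s^2$ and $|\sigma_\alpha|\ge cs$.
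\item[(b)] An inactive interaction produces at most one front, and
\[
\sigma'=\sigma_\alpha+\sigma_\beta,\qquad \sigma'\Lambda'=\sigma_\alpha\Lambda_\alpha+\sigma_\beta\Lambda_\beta .
\]
\item[(c)] An active interaction produces one shock of the same family, with size $\sigma'$ and speed $\Lambda'$, and a reflected wave of size $\sigma''$. Put $\Sigma=|\sigma_\alpha|+|\sigma_\beta|$ and $J=z^2|\sigma_\alpha\sigma_\beta|\Sigma$. Then $|\Lambda_\alpha-\Lambda_\beta|\ge c|z|\Sigma$, and
\[
|\sigma''|+|\sigma'-\sigma_\alpha-\sigma_\beta|+|\sigma'\Lambda'-\sigma_\alpha\Lambda_\alpha-\sigma_\beta\Lambda_\beta|\le CJ\le C\eps I .
\]
\item[(d)] In a reducible pair the left speed is at least the right speed. If the two are equal, the interaction is inactive, and the outgoing front, if there is one, has the same speed.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both fronts have the same base state $(H,Q)$. By \eqref{RP},
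\[
\sigma'_\alpha-\sigma_\alpha=D(Q^r,H^r,\sigma'_\beta)-D(Q,H,\sigma_\beta).
\]
Since $|U^r-(H,Q)|\le C|\sigma_\alpha|$, \eqref{der} bounds the right side by $C\eps I+C\eps^2|\sigma'_\beta-\sigma_\beta|$. Adding the symmetric inequality gives the first claim.

Consider now the speed of $\alpha$. Its parameter $z$ changes by $\sigma_\beta$. If this turns a shock into a rarefaction or conversely, then $|z|\le|\sigma_\beta|$, and all the speeds in question are $-1+O(\sigma_\beta)$. Suppose that it does not. If the $2$-wave is inactive before and after, the $H$-interval of $\alpha$ is unchanged, and \eqref{speed} is Lipschitz in $z$. Otherwise $|\sigma_\beta|\ge cs$. Then we may replace $\lambda^s$ by $\lambda_1$ and ignore the cutting of a rarefaction, at a cost $O(s^2)$, and the resulting speed is Lipschitz in $(H,z,\sigma)$. The second family is symmetric. There $z\ge0$ always, so the type of $\beta$ does not change. Hence $\beta$ can split only if it is a rarefaction front whose $Q$-interval is moved by an active $1$-wave.

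(b) Here $D=E=0$ and $z$ is the same for all three waves, so the integrals in \eqref{speed} add up. The resulting wave is a shock or lies in one cell.

(c) We have $|z|\Sigma\ge cs$, so $\Sigma\gg s^2$ and at least one front is a shock of strength $\ge\Sigma/2$. Let $(H,z)$ be the base state of $\alpha$, and let $D_\alpha,D_\beta$ be the values of $D$ on the two fronts. By \eqref{RP},
\[
\sigma''=D(H,z,\sigma')-D_\alpha-D_\beta,\qquad |\sigma'-\sigma_\alpha-\sigma_\beta|\le C\eps^2|\sigma''| .
\]
The bound on $\partial_\sigma^2D$ gives $D(H,z,\sigma_\alpha+\sigma_\beta)-D_\alpha-D(H,z,\sigma_\beta)=O(J)$. The bounds on $\partial_HD$ and $\partial_zD$ give $D_\beta-D(H,z,\sigma_\beta)=O(J)$. This proves the estimates on the sizes. The same argument applies to $\sigma E$. The integrals in \eqref{speed} add up with an error $O(|\sigma_\beta D_\alpha|+|\sigma'-\sigma_\alpha-\sigma_\beta|)=O(J)$.

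Finally, by Lemma \ref{curves}(b), the mean of $\lambda_1(\cdot,z)$ over the left front exceeds the mean over the right front by at least $c|z|\Sigma$. The remaining terms in $\Lambda_\alpha-\Lambda_\beta$ are $O(|z|s^2+z^2\Sigma^2)$, hence much smaller.

(d) Only the inactive case remains. If $z=0$, all speeds agree. If $z\ne0$, the step function $\lambda^s(\cdot,z)$ is strictly monotone from cell to cell. The left mean is then at least the right mean, with equality only if both fronts lie in one cell.
\end{proof}

\begin{lemma}[Time step estimates]\label{step}
Apply $\Gamma$ to both states of a front. The new fan consists of a wave of the same family, with size $\sigma+O(s|z\sigma|)$, and a wave of the other family, with size $O(s|z\sigma|)$. The quantity $d$ changes by $O(s|z\sigma|)$. Moreover, $\Gamma$ increases $\log H$ by at most $4s|Q|$. It increases $\log Q$ by at most $4sH$ where $Q>0$, and it does not increase $|Q|$ where $Q<0$.
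\end{lemma}

\begin{proof}
In Riemann coordinates $\Gamma(U)=U+sHQ\,\tilde g(U)$, with $\tilde g$ smooth uniformly in $s$. Across a front, $sHQ\,\tilde g$ jumps by $O(s|z\sigma|)$. The base state moves by $O(s|z|)$, so $D$ changes by $O(s|z\sigma|)$. The first claims now follow from \eqref{RP}. By Lemma \ref{curves}(a), the increments of $\log H$ and of $\log|Q|$ are
\[
sq\,(1+O(\eps))\qquad\text{and}\qquad sqh\big((h+p)^{-1}+O(\eps)\big).
\]
Also $|q|\le2|Q|$, and $h\le2H$ where $q>0$.
\end{proof}

Write $Q_\pm=\max\{\pm Q,0\}$. Taking maxima over the states of a chain, set
\[
Z_1=\max H\,e^{\sqrt\eps(\cA_2+\cG)},\qquad Z_2^\pm=\max Q_\pm\,e^{\sqrt\eps(\cA_1+\cG)} .
\]
Given $G>0$, let $\cC$ be the class of chains with states in $B_R(a,b)$ such that
\[
\cG<G,\qquad Z_1<a,\qquad Z_2^+<b,\qquad Z_2^-<\min\{b,1-1/R\}.
\]
For suitable $G=G(R,V_0)$ and small $\eps$, this class contains all chains with $V\le V_0$ and states in $B_{R/2}(a/2,b/2)$.

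\begin{lemma}\label{glimm}
At an interaction in a chain of $\cC$ we have $\Delta\cG\le-I$, and $Z_1,Z_2^\pm$ do not increase. Hence $\cC$ is invariant under interactions.
\end{lemma}

\begin{proof}
Lemma \ref{inter} gives the following bounds.
\[
\begin{array}{l|ccc}
 &\Delta V\le&\Delta\mathcal Q\le&-\Delta\mathcal R\le\\ \hline
\text{different families}&C\eps I&-I+C_*\eps I&CI\\
\text{two shocks}&C\eps I&C_*\eps I&-2I+C\eps I\\
\text{shock and rarefaction}&-2I+C\eps I&C_*\eps I&C\eps I
\end{array}
\]
Two rarefactions merge without changing $\cG$. Thus $\Delta\cG\le-I$ if $K$ is large and then $\eps$ is small.

Across a $2$-front we have $H^\ell\le H^re^{C\eps|\sigma|}$, so $He^{\sqrt\eps\cA_2}$ does not decrease from left to right. The middle state, and the states inside the outgoing $2$-wave, are therefore dominated by the right outer state. A state inside the outgoing $1$-wave is dominated by one of the end states of that wave. At the old states, $\cA_2$ increases by at most $C\eps I\le-\Delta\cG$. This proves the claim for $Z_1$, and $Z_2^\pm$ are symmetric.
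\end{proof}

Call a front \emph{strong} if $d\ge s/2$. A \emph{diverging pair} consists of a strong $1$-front and a strong $2$-front somewhere to its right. Small waves can bounce between two such fronts, and this is the only obstacle to counting interactions. The next result is proved in Appendix \ref{A:count}.

\begin{proposition}\label{count}
There is $\eta_0=\eta_0(R,s)>0$ such that the following hold for chains in $\cC$.
\begin{itemize}
\item[(a)] Let $\eta>0$ be small. Finitely many interactions turn any given block either into its fan, or into a block consisting of a $1$-shock, a $2$-wave of size $O(\eta)$, and a $2$-shock. In the second case the fan consists of two shocks of strength $\ge cs$, and the inner states of the new block are within $O(\eta)$ of its middle state.
\item[(b)] Let $u$ evolve by $S^s$. Suppose that at time $t_0$ the two fronts of every diverging pair are at distance at least $r>0$, and that $\cG$ decreases by at most $\eta_0$ on $[t_0,t_1)$. Then the number of collisions in $[t_0,t_1)$ is bounded in terms of $s$, $r$, $t_1-t_0$ and the chain at time $t_0$, independently of the positions.
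\end{itemize}
\end{proposition}

By (a), a collision is a limit of finite sequences of interactions performed at one point. All the functionals used in this paper converge in this limit. \emph{We therefore only need to estimate them at interactions}, with $I$ bounded by the decrease of $\cG$. In particular, $\cC$ is invariant under collisions.

By (b), collisions cannot accumulate at a first time $t_1$. Indeed, it suffices to choose $t_0<t_1$ close to $t_1$ and different from the collision times. Hence $S^s$ is globally defined on $\cC$.

\section{A priori bounds}\label{S:apriori}

We now prove \eqref{bounds}. Choose $a_0,b_0\in(0,M]$ with $\bar h\le a_0$, $|\bar q|\le b_0$ and $a_0b_0\le\delta'_M$. Put
\[
\nu=64M,\qquad Y^*=Me^{\nu(M+1)}+1,\qquad K_0=16Me^{\nu(M+Y^*)+1},
\]
\[
a=K_0a_0,\qquad b=K_0b_0,\qquad R=K_0M,\qquad \delta'_M=\eps/K_0^2 .
\]
Assume provisionally that the states lie in $B_R(a,b)$, that $p\ge1/(4M)$, and that $V\le V^*$. The constant $V^*=V^*(M)$ is fixed below. One collision or time step increases $V$ by at most $1$. It multiplies the maxima of $H$ and $Q_\pm$ by at most a factor close to $1$. It therefore suffices to improve the provisional bounds by a fixed margin. We take $s$ so small that all accumulated errors of the form $C_*sT$ are less than $1/10$.

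\subsection{The masses}

Let
\[
X(t,x)=\int_{-\infty}^x|q|\,dy,\qquad Y(t,x)=\int_x^\infty h\,dy .
\]
Between time steps, up to measures of mass $C_*s^2$ at each time, we have
\begin{equation}\label{mass}
h_t-(hp)_x=0,\qquad |q|_t+(|q|h)_x\le0 .
\end{equation}
The inequality needs comment only at a front across which $q$ changes sign. Since $0$ is a grid point, such a front is a $2$-shock with $q^\ell<0<q^r$. The corresponding exact jump has speed $\lambda=\lambda_2(h^\ell,q^r)\le h^\ell$. The jump of $|q|(h-\lambda)$ across it equals $2q^\ell(h^\ell-\lambda)\le0$, as required.

It follows that $X\le M+1$. Put $\Xi=\int h|q|e^{\nu X}dx$. By \eqref{mass}, between time steps
\[
\frac d{dt}\int he^{\nu X}dx\le-\nu\int h|q|(h+p)e^{\nu X}dx+C_*s^2\le-2\Xi+C_*s^2 .
\]
At time $t_k$ the integral increases by at most $s\,\Xi(t_k-)$. Between steps, $\Xi$ is Lipschitz in time. Summing over the steps gives
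\begin{equation}\label{Y}
\|h(t)\|_{L^1}+\sum_{t_k\le t}s\int|q|h(t_k-,x)\,dx\le Y^* .
\end{equation}
In particular, the increases of $Y$ at the time steps add up to at most $Y^*$.

Along a front, \eqref{mass} gives $\dot X\le|q^\ell|(\Lambda-h^\ell)+C_*s^2$ and $\dot Y\le-h^r(p^r+\Lambda)+C_*s^2$. We use Lemma \ref{curves}(a) and the inequality $h+p\ge(1+h)/(4M)$. Up to errors $C_*s^2$, we obtain
\begin{equation}\label{XY}
\begin{array}{lll}
\dot X\le-|z|/(16M),&\quad\dot Y\le Ca^2|z|&\quad\text{along a $1$-front},\\[2pt]
\dot Y\le-|z|/(16M),&\quad\dot X\le Cb^2|z|&\quad\text{along a $2$-front}.
\end{array}
\end{equation}

For $t_k\le t<t_{k+1}$, define on each front
\begin{equation}\label{clock}
\omega_\alpha=\mu_1X(t,x_\alpha)+\mu_2Y(t,x_\alpha)+(t-t_k)|z_\alpha|,\qquad \mu_1=\mu(1+\mu a^2),\quad\mu_2=\mu(1+\mu b^2).
\end{equation}
Choose $\mu\ge16M\max\{C,3\}$, with $C$ as in \eqref{XY}. Since $ab\le\eps$,
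\[
\frac{\mu_1}{16M}-Ca^2\mu_2\ge3-C\mu^2\eps^2\ge2 ,
\]
and the symmetric inequality holds too. Hence $0\le\omega_\alpha\le C$ and
\begin{equation}\label{clock2}
\dot\omega_\alpha\le-|z_\alpha|+C_*s^2 .
\end{equation}
At a time step, the last term in \eqref{clock} drops from $s|z_\alpha|$ to $0$. The other terms increase by at most $Cy_k$, where $y_k=s\int|q|h(t_k-,x)\,dx$.

\subsection{The total variation}

Let $\pi_k=s\sum_\alpha|z_\alpha\sigma_\alpha|$, evaluated at time $t_k-$, and let $N=\sum_\alpha|\sigma_\alpha|e^{\kappa_0\omega_\alpha}$. For $\kappa_0=\kappa_0(R)$ large, Lemma \ref{step} gives
\[
N(t_k+)\le e^{Cy_k}\big(N(t_k-)-\pi_k\big).
\]
If several fronts lie at one point at time $t_k$, we apply that lemma to each of them and then perform a collision.

At an interaction all the fronts involved have the same values of $X$ and $Y$. Thus $\Delta N\le C\eps I$, by Lemma \ref{inter} and because $s\le\eps$. Let $\mathcal I$ be the total decrease of $\cG$ at collisions, and let $\Pi=\sum_k\pi_k$. From \eqref{Y} and \eqref{clock2} we obtain
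\begin{equation}\label{BV}
V(t)+\Pi+\int_0^t\sum_\alpha|z_\alpha\sigma_\alpha|\,d\tau\le C_1(1+\eps\mathcal I),
\end{equation}
where $C_1$ depends only on $M$. A time step increases $\cG$ by at most $C_*\pi_k$, so $\mathcal I\le C_*(1+\Pi)$. We fix $V^*=2C_1+2$ and then take $\eps$ small. The left side of \eqref{BV} is then at most $2C_1$, and $\mathcal I\le C_*$.

\subsection{The supremum norms}

Consider the following suprema over all states and their positions:
\[
\tilde Z_1=\sup H\,e^{\sqrt\eps(\cA_2+\cG)+4(t-t_k)|Q|+\nu X},\qquad
\tilde Z_2=\sup Q_+e^{\sqrt\eps(\cA_1+\cG)+4(t-t_k)H+\nu Y}.
\]
The quantity under the first supremum is nondecreasing in $x$ on intervals where $u$ is constant. It is also nondecreasing across $2$-fronts, and it vanishes for large $x$. Its supremum is therefore attained on the left side of a $1$-front. By \eqref{XY} and the choice of $\nu$, the logarithmic derivative of $\tilde Z_1$ is at most $C_*s^2$.

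At an interaction $\tilde Z_1$ does not increase, by the proof of Lemma \ref{glimm}. At a time step, the term $4s|Q|$ disappears and pays for the growth of $H$ in Lemma \ref{step}. New states are dominated by old ones as before. So $\tilde Z_1$ grows by at most the factor $\exp(C_*\sqrt\eps\,\pi_k)$.

The same reasoning applies to $\tilde Z_2$, with the extra factor $e^{\nu y_k}$ at time steps. It also applies to $Z_2^-$, which needs no extra terms. Initially $H\le4Ma_0$, $|Q|\le4Mb_0$ and $Q_-\le1-1/M+C\eps$. For small $\eps$ we conclude that
\[
H\le a/4,\qquad|Q|\le b/4,\qquad p\ge1/(2M).
\]
This closes the argument and proves \eqref{bounds}. It also shows that all chains which occur belong to one class $\cC$, with $R$ and $G$ depending only on $M$.

\section{$L^1$-stability estimates -- Proof of Theorem \ref{approx}}\label{S:stab}

Consider approximate solutions which depend on a parameter $\theta$ in an open interval. Assume that they all have the same \emph{pattern}: the same states and fronts, and the same collisions, in the same chronological order relative to each other and to the time steps. Only the positions vary. Write
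\[
\xi_\alpha=\partial_\theta x_\alpha(t),\qquad m_\alpha=|\sigma_\alpha\xi_\alpha| .
\]
If a collision occurs at $(t(\theta),x(\theta))$, every front through that point satisfies
\begin{equation}\label{xi}
\xi_\alpha=x'-\Lambda_\alpha t' ,
\end{equation}
where $x',t'$ are derivatives in $\theta$. We use \eqref{xi} also for the intermediate fronts of Proposition \ref{count}(a).

\begin{proposition}\label{shift}
We have $\sum_\alpha m_\alpha(t)\le C_*\sum_\alpha m_\alpha(0)$ in each of the following cases: for $S^s$ and chains in $\cC$, and for $P^s$ in the setting of Section \ref{S:apriori}.
\end{proposition}

To prove this, set $\Phi=\sum_\alpha W_\alpha m_\alpha$, where
\[
W_\alpha=\exp\big\{\kappa\big(\cA_2(\alpha)+\omega_\alpha-d_\alpha\big)\big\}\times
\begin{cases}1&\text{for a $1$-front},\\ e^{\kappa'\cA_1(\alpha)}&\text{for a $2$-front}.\end{cases}
\]
In the case of $S^s$ we omit $\omega_\alpha$. We first choose $\kappa'$ large in terms of $R$, and put $B=e^{2\kappa'G}$, so that $e^{\kappa'\cA_1}\le B$. We then choose $\kappa\ge CB$. Finally we take $\eps$ so small that $\kappa(s|z_\alpha|+d_\alpha)\le1$. The weights are bounded above and below, so it suffices to bound $\Phi$.

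\subsection{Analysis at interaction times}

We write $\lesssim$ for an inequality that holds up to a factor $e^{C_*I}$. The product of all these factors is bounded. The weights of the fronts which do not take part in the interaction increase at most by such a factor.

\medskip\noindent\textbf{Different families.}
Let $\alpha$ be the $1$-front and $\beta$ the $2$-front. By \eqref{xi}, $|t'|\le C(|\xi_\alpha|+|\xi_\beta|)$. By Lemma \ref{inter}(a), the sums of $m$ over the outgoing $1$-fronts and over the outgoing $2$-fronts are at most $m_\alpha+C\mathcal E$ and $m_\beta+C\mathcal E$ respectively, where
\[
\mathcal E=|\sigma_\beta|m_\alpha+|\sigma_\alpha|m_\beta .
\]
Write the incoming weights as
\[
W_\alpha=w_\alpha e^{\kappa|\sigma_\beta|},\qquad W_\beta=w_\beta e^{\kappa'|\sigma_\alpha|}.
\]
The factors $\exp\{\kappa(\cA_2(\beta)+\mu_1X+\mu_2Y)\}$ in $w_\alpha$ and $w_\beta$ are the same. Hence
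\begin{equation}\label{ratio}
w_\alpha\le e^2w_\beta,\qquad w_\beta\le e^2Bw_\alpha ,
\end{equation}
with constants that do not depend on $\kappa$.

During the interaction, $d$ changes by $O(I)$ in each family, and $z$ changes by the size of the other front. If $\beta$ splits, $\cA_2$ varies among its pieces by at most $2s^2\le Cs|\sigma_\alpha|$. So the outgoing weights are $\lesssim w_\alpha(1+C|\sigma_\beta|)$ in the first family, and $\lesssim w_\beta(1+C|\sigma_\alpha|)$ in the second. By \eqref{ratio}, the outgoing contribution to $\Phi$ is
\[
\lesssim w_\alpha m_\alpha(1+CB|\sigma_\beta|)+w_\beta m_\beta(1+C|\sigma_\alpha|)\le W_\alpha m_\alpha+W_\beta m_\beta .
\]

\medskip\noindent\textbf{Same family, inactive.}
Lemma \ref{inter}(b) and \eqref{xi} give $\sigma'\xi'=\sigma_\alpha\xi_\alpha+\sigma_\beta\xi_\beta$. Hence $m'\le m_\alpha+m_\beta$. Also $d'\ge\max\{d_\alpha,d_\beta\}-CI$. The outgoing front has the same $\cA_2$ as the left incoming front, which is the smaller of the two values. Therefore $W'\lesssim\min\{W_\alpha,W_\beta\}$, and $W'm'\lesssim W_\alpha m_\alpha+W_\beta m_\beta$.

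\medskip\noindent\textbf{Same family, active.}
Now $|t'|\le C(|\xi_\alpha|+|\xi_\beta|)/(|z|\Sigma)$ and $|x'|\le|\xi_\alpha|+C|t'|$. Let $m''$ be the sum of $m$ over the reflected fronts. By Lemma \ref{inter}(c) and \eqref{xi},
\[
m'\le m_\alpha+m_\beta+C|z|\mathcal E,\qquad m''\le C|z|\mathcal E .
\]
The reflected weights are $\lesssim CBW'$. In each of the possible sign combinations,
\[
d'\ge d_\alpha+|z\sigma_\beta|-CI,\qquad d'\ge d_\beta+|z\sigma_\alpha|-CI .
\]
The last terms in $\omega_\alpha$ and $\omega_\beta$ differ by at most $s|D_\alpha|\le|z\sigma_\alpha|/2$. Using the monotonicity of $\cA_2$ again, we get
\[
W'\lesssim W_\alpha e^{-\kappa|z\sigma_\beta|/2},\qquad W'\lesssim W_\beta e^{-\kappa|z\sigma_\alpha|/2}.
\]
The outgoing contribution to $\Phi$ is therefore
\[
\lesssim W'\big[m_\alpha(1+CB|z\sigma_\beta|)+m_\beta(1+CB|z\sigma_\alpha|)\big]\lesssim W_\alpha m_\alpha+W_\beta m_\beta .
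\]

\subsection{Analysis between interactions and at time steps}

Between events the $m_\alpha$ are constant. For $S^s$ the weights are constant too, and for $P^s$ we have $\dot\Phi\le C_*s^2\Phi$ by \eqref{clock2}.

At a time step $t'=0$, so all fronts issuing from $\alpha$ have shift $\xi_\alpha$. By Lemma \ref{step}, the increases of $\cA_1$, $\cA_2$, $-d$ and $Y$ multiply the weights by at most $\exp\{C_*(\pi_k+y_k+s^2)\}$. The term $s^2$ accounts for the splitting of a rarefaction front. The product of these factors over all steps is bounded, by \eqref{Y} and \eqref{BV}. Apart from them, the contribution of $\alpha$ to $\Phi$ is multiplied by at most
\[
e^{-\kappa s|z_\alpha|}\big(1+CBs|z_\alpha|\big)\le1 .
\]
This completes the proof of Proposition \ref{shift}.\qed

\subsection{Continuity with respect to the positions}

Let $\mathbf c$ be a chain with $n$ fronts whose end states are $0$. For $x$ in the cone $\Delta_n=\{x_1\le\dots\le x_n\}$, let $u_{\mathbf c,x}$ be the function obtained by placing the fronts at these positions.

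\begin{lemma}\label{path}
Let $\theta\mapsto x(\theta)\in\Delta_n$ be affine on $[0,1]$. In either case of Proposition \ref{shift}, let $u^\theta$ be the approximate solution with data $u_{\mathbf c,x(\theta)}$. If $\theta\mapsto u^\theta(T)$ is continuous in $L^1$, then
\[
\|u^1(T)-u^0(T)\|_{L^1}\le C_*\sum_\alpha|\sigma_\alpha|\,|x_\alpha(1)-x_\alpha(0)| .
\]
\end{lemma}

\begin{proof}
Each $u^\theta$ has a finite pattern on $[0,T]$, and only countably many patterns are possible. If two parameters give the same pattern, linear interpolation of the vertices shows that all intermediate parameters give it too. Thus $[0,1]$ is a countable union of points and of open intervals on which the pattern is constant. On these intervals, the Lipschitz constant of $\theta\mapsto u^\theta(T)$ is at most $C\sum_\alpha m_\alpha(T)$, and Proposition \ref{shift} applies. To conclude, compose with a linear functional of norm one. A continuous real function whose derivative is bounded off a countable set is Lipschitz, with the same bound.
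\end{proof}

\begin{proposition}\label{cont}
For every $\mathbf c\in\cC$ and $T>0$, the map $x\mapsto S^s_Tu_{\mathbf c,x}$ is continuous from $\Delta_n$ to $L^1$.
\end{proposition}

\begin{proof}
The parameter $s$ is fixed, and we write $S=S^s$. Suppose that the assertion holds, for all $T$, whenever $\cG(\mathbf c)\le\gamma$. This is vacuous for $\gamma<0$. We prove it for $\cG(\mathbf c)\le\gamma+\eta_0/2$, which suffices.

Call $x\in\Delta_n$ \emph{separated} if the two fronts of each diverging pair have different positions. The separated points form a convex set, which contains the interior of $\Delta_n$.

\medskip\noindent\textsc{Step 1.} \emph{If $\cG(\mathbf c)\le\gamma+\eta_0$, the map is continuous at every separated point $x^*$.}

Let $x^j\to x^*$, and let $u^j$ be the corresponding solutions. Let $\tau_j$ be the first time at which $\cG$ has decreased by $\eta_0$ or more, and set $\tau_j=T$ if this does not happen on $[0,T]$. By Proposition \ref{count}(b), the number of collisions before $\tau_j$ is bounded uniformly in $j$. Passing to a subsequence, we may assume that the pattern on $[0,\tau_j]$ is fixed, that its vertices converge, and that $\tau_j\to\tau$.

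The limit $w$ has finitely many straight fronts, some of which may coincide. At any point, the fronts of $w$ which leave that point form a block with nondecreasing speeds. By Lemma \ref{inter}(d), every reducible pair in this block has equal speeds and can be merged without changing $w$. After finitely many mergers the block is a fan. Hence $w(t)=S_tu_{\mathbf c,x^*}$ on $[0,\tau]$.

If $\tau=T$, we are done. Otherwise $u^j(\tau_j)=u_{\mathbf c',y^j}$ for a fixed chain $\mathbf c'\in\cC$ with $\cG(\mathbf c')\le\gamma$. The positions $y^j$ converge to some $y$, and $u_{\mathbf c',y}=w(\tau)$. The inductive hypothesis and Lipschitz continuity in time give $u^j(T)\to S_{T-\tau}w(\tau)$, as required.

By Lemma \ref{path}, the map is consequently Lipschitz on the set of separated points.

\medskip\noindent\textsc{Step 2.} \emph{If $\cG(\mathbf c)\le\gamma+\eta_0/2$, the map is continuous on $\Delta_n$.}

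By Step 1, the restriction of the map to the interior of $\Delta_n$ has a continuous extension. It therefore suffices to fix $x^*\in\Delta_n$ and to prove
\begin{equation}\label{goal}
\|S_Tu_{\mathbf c,x}-S_Tu_{\mathbf c,x^*}\|_{L^1}\le C'\rho
\end{equation}
for interior points $x$ with $\rho=|x-x^*|$ small. Here $C'$ may depend on everything except $x$.

Divide the chain into blocks according to the positions in $x^*$. Fix a small $\eta$, independent of $\rho$. For each block, choose a finite sequence of interactions as in Proposition \ref{count}(a). We carry out these interactions one at a time, as follows. Move the fronts by $O(\rho)$ so that the chosen reducible pair coincides and all other positions are distinct. This is a separated configuration, because a diverging pair is irreducible. Then let the solution evolve for a positive time less than $\rho$, and so short that no further collision occurs. The result is a separated configuration of the new chain. By Step 1 and Lipschitz continuity in time, each such operation changes the image under $S_T$ by at most $C'\rho$.

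Suppose that a block, located at the point $\bar x$ in $x^*$, has become a fan. We then move its fronts to the positions $\bar x+\rho\Lambda_\alpha$.

Otherwise the block consists of two shocks and a wave of size $O(\eta)$. Let $U$ be the state just left of the $2$-shock, and let $U^m$ be the middle state of the true fan. At one point of the interval where the function equals $U$, insert the fan of $(U,U^m)$ followed by the fan of $(U^m,U)$. This does not change the function. If $\eta$ is small enough, the new fronts are not strong. Moreover, the chain remains in $\cC$, since $\cC$ is defined by strict inequalities, and it has $\cG\le\gamma+\eta_0$. Now move all fronts of the block that lie to the left of $U^m$ to $\bar x+\rho\Lambda_1$, and all the others to $\bar x+\rho\Lambda_2$. Here $\Lambda_1,\Lambda_2$ are the speeds of the two shocks in the true fan.

The final configuration is separated, and it represents the function $S_\rho u_{\mathbf c,x^*}$. By Step 1, these last moves also cost at most $C'\rho$. This proves \eqref{goal}.
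\end{proof}

\subsection{Conclusion of the proof}

Given piecewise constant functions $u,w$ with compact support, consider the path
\[
\bar u^\theta=w\,\mathbf 1_{x<\theta}+u\,\mathbf 1_{x>\theta}.
\]
It is a finite concatenation of paths of the kind in Lemma \ref{path}. Along it one jump moves with unit speed, and $\sum_\alpha m_\alpha(0)\le C|u(\theta)-w(\theta)|$. By Proposition \ref{cont} and Lemma \ref{path}, $S^s_t$ is therefore Lipschitz in $L^1$ on functions with values in a common box and with a common bound on the variation.

Now let $\bar u,\bar v\in\cD(M,\delta'_M)$. They need not take values in a common box. Define $\bar w$ componentwise: where $\bar u$ and $\bar v$ have the same sign, take the value of smaller modulus, and elsewhere take $0$. Then
\[
\|\bar u-\bar w\|_{L^1}+\|\bar w-\bar v\|_{L^1}=\|\bar u-\bar v\|_{L^1}.
\]
The path from $\bar u$ to $\bar w$ lies in $\cD(4M,\delta'_M)$, and each component is bounded in modulus by that of $\bar u$. We decrease $\delta'_M$ so that Section \ref{S:apriori} applies with $4M$ in place of $M$. All solutions along the path then take values in one box.

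The map $\theta\mapsto P^s_t\bar u^\theta$ is continuous, because $P^s_t$ is a finite composition of the Lipschitz maps $S^s$ and $\Gamma$. Lemma \ref{path} now gives
\[
\|P^s_t\bar u-P^s_t\bar w\|_{L^1}\le L\|\bar u-\bar w\|_{L^1},
\]
with $L$ depending only on $M$. The same estimate holds for $\bar v$. Adding the two proves \eqref{lips}.\qed

\section{A Lipschitz continuous evolution operator -- Proof of Theorem \ref{main}}\label{S:limit}

\subsection{Construction}

We may assume that $M$ and $M^*$ are integers. The scheme does not depend on $M$. Piecewise constant functions with compact support are dense in each $\cD(M,\delta)$, and they can be chosen without increasing the two supremum norms. The approximate solutions satisfy
\[
\|P^s_t\bar u-P^s_\tau\bar u\|_{L^1}\le C_*(|t-\tau|+s).
\]
By Helly's theorem, \eqref{lips} and a diagonal argument, $P^s$ converges along a subsequence of $s=2^{-j}$. The limit extends to a map $\cP$ on $\bigcup_M\cD(M,\delta'_M)$, which satisfies \eqref{bounds} and (iii). Its trajectories are weak solutions, because the errors in the Rankine--Hugoniot conditions add up to at most $C_*s^2$ per unit time.

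By \eqref{bounds}, $\cP_t$ maps $\cD(M,\delta)$ into $\cD(M^*,(M^*)^2\delta)$. We choose $\delta_M\le\delta'_M$ so small that Theorem \ref{approx} also applies to the finitely many larger domains obtained in this way below, and we enlarge $L$ accordingly. For dyadic $\tau$ and small $s$ we have $P^s_{t+\tau}=P^s_tP^s_\tau$. Passing to the limit and using continuity in time gives (ii).

We have $\TV(qh)\le C\sum_\alpha|z_\alpha\sigma_\alpha|$. Hence \eqref{Y} and \eqref{BV} give, in the limit,
\[
\int_0^\infty\big(\TV(qh)+\|qh\|_{L^1}\big)\,dt<\infty .
\]
Since $q_t=-(qh)_x$ and $h_t-h_x=(qh)_x+qh$, the limits in (v) exist. Their Lipschitz dependence follows from (iii).

\subsection{Local behavior and admissibility}

Let $\hat\lambda$ be a strict upper bound for the moduli of all speeds. For an interval $J=(x_1,x_2)$, put $J(\theta)=(x_1+\hat\lambda\theta,x_2-\hat\lambda\theta)$. Truncating the data outside $J$ keeps them in their domain and does not change the solution on $J(\theta)$. Therefore
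\begin{equation}\label{local}
\|\cP_\theta\bar u-\cP_\theta\bar v\|_{L^1(J(\theta))}\le L\|\bar u-\bar v\|_{L^1(J)},\qquad \TV(\cP_\theta\bar u;J(\theta))\le L\,\TV(\bar u;J).
\end{equation}
The second inequality follows from the first by taking for $\bar v$ a translate of $\bar u$.

Fix a point $y$, and let $\mathcal U((x-y)/\theta)$ be the Lax solution of the homogeneous Riemann problem with data $\bar u(y\pm)$. We claim that
\begin{equation}\label{riem}
\int_{|x-y|<\hat\lambda\theta}\big|\cP_\theta\bar u(x)-\mathcal U((x-y)/\theta)\big|\,dx=o(\theta).
\end{equation}
By \eqref{local}, we may replace $\bar u$ by the Riemann data on $|x-y|<2\hat\lambda\theta$, extended by zero. For these data, a telescoping sum and \eqref{lips} give
\[
\|P^s_\theta\bar u-S^s_\theta\bar u\|_{L^1}\le L\sum_{t_k\le\theta}\|\Gamma S^s_{t_k}\bar u-S^s_{t_k}\bar u\|_{L^1}\le C_*\theta^2 .
\]
On $|x-y|<\hat\lambda\theta$, the function $S^s_\theta\bar u$ is the approximate fan. Letting $s\to0$ proves \eqref{riem}.

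We shall use the following standard fact \cite[Theorem 2.6]{Br}. Let $w$ have uniformly bounded variation in $x$, and let it be Lipschitz in time with values in $L^1$. Then for a.e.\ $\tau$ and every $y$ there is a speed $\lambda$ such that
\begin{equation}\label{jump}
\int_{|x-y|<\hat\lambda\theta}|w(\tau+\theta,x)-w^\sharp(\theta,x)|\,dx=o(\theta).
\end{equation}
Here $w^\sharp(\theta,x)$ equals $w(\tau,y-)$ for $x<y+\lambda\theta$ and $w(\tau,y+)$ for $x>y+\lambda\theta$. If these two values differ, $(\tau,y)$ is a point of approximate jump with speed $\lambda$.

Apply this to a trajectory of $\cP$, and compare \eqref{jump} with \eqref{riem} at time $\tau$. We find that each such jump is the Lax solution of its own Riemann problem. It is therefore admissible, which completes the proof of (i).

\subsection{Uniqueness}

We follow the argument of Bressan and De Lellis \cite{BDL}. Let $w$ be as in (iv). By the equation, $w$ is Lipschitz in time. Let $\tau$ be a Lebesgue point of $t\mapsto\TV(w(t))$ at which \eqref{jump} and the Lax inequalities hold. Put $v(\theta)=\cP_\theta w(\tau)$. We show that
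\begin{equation}\label{tangent}
\|w(\tau+\theta)-v(\theta)\|_{L^1}=o(\theta).
\end{equation}

Given $\eta>0$, choose finitely many points $y_i$ such that $V_i=\TV(w(\tau);J_i)<\eta$ on each of the complementary open intervals $J_i$. By Lemma \ref{curves}(c), an admissible jump is the Lax solution of its own Riemann problem. Hence \eqref{riem} and \eqref{jump} show that the intervals $|x-y_i|<\hat\lambda\theta$ contribute $o(\theta)$ to \eqref{tangent}.

As $t\to0$, the lower limit of the variation of $w(\tau+t)$ on $|x-y_i|<\hat\lambda t$ is at least the jump of $w(\tau)$ at $y_i$, by \eqref{jump}. On $J_i(t)$ the lower limit is at least $V_i$, by semicontinuity. These lower bounds add up to $\TV(w(\tau))$. Consequently
\[
\TV(w(\tau+t);J_i(t))\le V_i+r(t),\qquad\text{where}\quad\frac1\theta\int_0^\theta r(t)\,dt\to0
\]
and $r\ge0$ is bounded. By \eqref{local}, we also have $\TV(v(t);J_i(t))\le LV_i$.

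Let $u_i$ be a value of $w(\tau)$ in $J_i$, and let $A_i=A(u_i)$. On $J_i(t)$, both solutions are within $C_*(\eta+r(t))+o(1)$ of $u_i$. Their difference $\zeta=w(\tau+\cdot)-v$ vanishes at $t=0$ and solves
\[
\zeta_t+A_i\zeta_x=-\big(F(w)-A_iw\big)_x+\big(F(v)-A_iv\big)_x+g(w)-g(v).
\]
The mass of the right side on $J_i(t)$ is at most
\[
C_*\big(\eta+r(t)+o(1)\big)\big(V_i+r(t)\big)+C_*t .
\]
Diagonalizing $A_i$ and integrating along characteristics, we obtain
\[
\limsup_{\theta\to0}\theta^{-1}\|\zeta(\theta)\|_{L^1(J_i(\theta))}\le C_*\eta V_i .
\]
Summing over $i$ and letting $\eta\to0$ proves \eqref{tangent}.

For fixed $t$, the map $\tau\mapsto\cP_{t-\tau}w(\tau)$ is Lipschitz. By (ii), (iii) and \eqref{tangent}, its right derivative vanishes almost everywhere. It is therefore constant, and $w(t)=\cP_tw(0)$.\qed

\section{On the hypotheses}\label{S:sharp}

\noindent\textbf{The bound on the $L^1$ norm.}
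For $M\ge3$, the constant in Theorem \ref{main}(iii) satisfies $L\ge e^{(M-1)/2}$, however small $\delta_M$ is. To see this, let $\ell=M-1$ and $\bar q=\mathbf 1_{[0,\ell]}$. Compare the stationary solution $(0,\bar q)$ with the solution $(h,q)$ whose data are $(\eta\mathbf 1_{[\ell,\ell+1]},\bar q)$.

As $\eta\to0$, we have $q\to\bar q$ in $L^1$ by (iii), while $h/\eta$ stays bounded by \eqref{bounds}. So $h/\eta$ converges weakly to the solution of the linear problem
\[
k_t-((1+\bar q)k)_x=\bar qk,\qquad k(0)=\mathbf 1_{[\ell,\ell+1]} .
\]
This pulse crosses $[0,\ell]$ with speed $-2$ and grows at rate $1$ while doing so. Its mass is thus multiplied by $e^{\ell/2}$. The data in this example have total variation less than $3$. Hence no time-uniform constant exists without a bound on the $L^1$ norm.

\medskip\noindent\textbf{The bound on $hq$.}
Let $t_*=\frac12\log3$. For $0\le t\le t_*$ and $x\le1$, set
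\[
p=\tanh(t_*-t),\qquad h=f(t)-(1+p)x,\qquad\text{where}\quad f'=(p-1)f-p(1+p),\quad f(0)=10 .
\]
This is a smooth solution of \eqref{sys} with $h>0$. Its slope starts at $1/2$ and reaches $0$ at time $t_*$, with $p_t=-1$.

Since $-1\le\lambda_1<0\le\lambda_2\le1+h$, the backward characteristics from $(t_*,0)$ remain in $x\le1$ and cut out a bounded initial interval. The data on that interval can be extended so as to satisfy all our hypotheses except the smallness of $\|h\|_\infty\|q\|_\infty$. Without some restriction of this kind, the region $p>0$ is therefore not invariant even for smooth solutions.

\appendix

\section{Analysis of the wave curves}\label{A:curves}

We prove Lemma \ref{curves}. Since $F$ is bilinear up to a linear term,
\[
F(u^r)-F(u^\ell)=A(h^r,q^\ell)(u^r-u^\ell)=A(h^\ell,q^r)(u^r-u^\ell).
\]
The $1$-jumps and the $1$-rarefaction curves are therefore given by
\begin{equation}\label{hug}
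\lambda=\lambda_1(h^r,q^\ell),\quad q^r=q^\ell-q^\ell\,\frac{h^r-h^\ell}{h^r-\lambda},\qquad\text{and}\qquad\frac{dq}{dh}=-\frac q{h-\lambda_1}.
\end{equation}

On the cross, $\lambda_1=-p$ and $\lambda_2=h$. A smooth function which vanishes on the cross is a smooth multiple of $hq$. This gives the expansions of the eigenvalues. By \eqref{hug}, $Q=q(1+h)+O(q^2)$, while $Q=q$ on $h=0$. This gives the formula for $Q$, and the one for $H$ is symmetric. The map $(h,q)\mapsto(H,Q)$ is the identity on the cross and has invertible differential there. Finally, $Q_h=qQ_q/(h-\lambda_1)$, and $qQ_q/Q=1$ on the cross. This proves (a).

From $(1+\lambda_1)(1+\lambda_2)=-q$ we get
\begin{equation}\label{lam}
\lambda_1=-1-\frac q{1+h}+O(q^2)=-1-\frac Q{(1+H)^2}+O(Q^2).
\end{equation}
Thus $\partial_H\lambda_1/Q$ is smooth and equals $2(1+H)^{-3}$ on $Q=0$. On $h=0$ it equals $2/p^2$. Indeed, $\lambda_1=-p+hq/p+O(h^2)$, and along a $1$-curve at $h=0$ we have $dq/dh=-q/p$ and $dH/dh=p$. This proves (b).

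In a box with $ab\le\eps$, one of $a,b$ is at most $\sqrt\eps$. The parameters $(H,z,\sigma)$ are therefore close to a compact subset of $\{z=0\}\cup\{H=\sigma=0\}$. On this set, $\partial H^r/\partial h^r$ along the Hugoniot curve equals $1$ or $p$. So $Q^r$ and $\lambda$ are smooth functions of $(H,z,\sigma)$.

The classical second order contact between shock and rarefaction curves gives $Q^r-z=O(\sigma^3)$. The classical expansion of the shock speed shows that $\lambda$ differs from the mean of $\lambda_1$ by $O(\sigma^2)$. Both differences are also $O(z^2)$. Indeed, \eqref{hug} and \eqref{lam} give
\[
q^r(1+h^r)=q^\ell(1+h^\ell)+O(z^2),\qquad \lambda=-1-\frac z{(1+H)(1+H+\sigma)}+O(z^2),
\]
and the last fraction is the mean of $z/(1+k)^2$ over $[H,H+\sigma]$. Hence the two differences are smooth multiples of $z^2\sigma^3$ and of $z^2\sigma^2$. Finally, by (b), both $\lambda_1(U^\ell)-\lambda$ and $\lambda-\lambda_1(U^r)$ equal $-z\sigma$ times a positive factor. This proves (c).\qed

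\section{Counting interactions}\label{A:count}

Let $\eta_0=c_0s^3$, with $c_0=c_0(R)$ small. For a front $\alpha$, let $n_\alpha$ be the number of open grid cells met by its interval. This is the $H$-interval for a $1$-front and the $Q$-interval for a $2$-front.

\begin{lemma}\label{mark}
Mark the strong fronts of a block. Perform a sequence of interactions in the block which decreases $\cG$ by at most $\eta_0$ in total.
\begin{itemize}
\item[(a)] Each marked front continues as a single shock with $d\ge s/4$, which we keep marked. Two marked fronts never interact. An interaction of unmarked fronts involves only inactive waves. When a marked front interacts, the unmarked outgoing wave has strength at most $s^2$.
\item[(b)] Suppose that, at some stage, a sub-block has no marked $1$-front to the left of a marked $2$-front. Then the length of any further sequence of interactions within it, subject to the same bound on $\cG$, is bounded in terms of its current value of $\sum n_\alpha$.
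\end{itemize}
\end{lemma}

\begin{proof}
(a) A front with $d\ge s/4$ has $|z|,|\sigma|\ge cs$. If it meets a front of size $\sigma_\beta$, then $I\ge cs|\sigma_\beta|$ in every case. Thus $|\sigma_\beta|\le C\eta_0/s\le s^2/4$, and $d$ changes by at most $CI/s$. This proves the assertions about marked fronts.

At any other interaction, an outgoing front has $d$ at most $CI$ plus the larger of $s/2$ and the incoming values of $d$. By induction, unmarked fronts satisfy $d\le s/2+C\eta_0/s<s$. The same bounds apply to the wave of size $\sigma_\alpha+\sigma_\beta$, so these interactions are inactive.

(b) The marked fronts of the sub-block are $k$ fronts of the second family, followed by $l$ fronts of the first. They divide it into compartments, which we number $j=-k,\dots,l$. Give an unmarked front in compartment $j$ the weight
\[
n_\alpha\,3^{k+l+1-\max\{j,0\}}\quad\text{if it is a $2$-front},\qquad n_\alpha\,3^{k+l+1-\max\{-j,0\}}\quad\text{if it is a $1$-front}.
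\]
Interactions of unmarked fronts do not increase the total weight, since the intervals are either preserved or merged.

An interaction with a marked $1$-front removes one unmarked front. It creates a $2$-wave which meets at most two cells, in the compartment to the right of the marked front. The power of $3$ attached to this wave is smaller than that of the removed front, so the total weight falls by at least $1$. The case of a marked $2$-front is symmetric. Hence the number of interactions with marked fronts is bounded, and so is $\sum n_\alpha$.

Between two such interactions, consider $\sum n_\alpha n_\beta$, taken over pairs of unmarked fronts in which a $2$-front lies to the left of a $1$-front. An interaction of different families lowers this sum. An interaction within one family does not raise it, and lowers the number of fronts. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}(a)]
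Let $\eta\le\eta_0$. Among all chains that can be reached by interactions in the block, choose one for which $\cG$ is within $\eta$ of the infimum. Mark the strong fronts of the block. Lemma \ref{mark} applies to every continuation. Hence any sub-block as in Lemma \ref{mark}(b) can be reduced to a fan in finitely many steps, and its marked fronts survive.

Apply this to the sub-block running from one marked front to the next. A fan has at most one shock in each family, and the $1$-shock comes first. So two consecutive marked fronts must be a $1$-front followed by a $2$-front. In particular there are at most two marked fronts. If there is at most one, the whole block reduces to its fan.

Otherwise, let $\alpha_1,\alpha_2$ be the two marked shocks. First reduce the part of the block up to and including $\alpha_1$ to a fan, which begins with $\alpha_1$. Next reduce everything to the right of $\alpha_1$ to a fan, which consists of a $1$-wave and $\alpha_2$. Finally reduce $\alpha_1$ and this $1$-wave to a fan. The $2$-wave of this last fan is made only of reflected waves, so its size is $O(\eta)$.

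The state to the right of $\alpha_1$ now solves \eqref{RP} up to an error $O(\eta)$. It is therefore within $O(\eta)$ of the true middle state. For $\eta\ll s$, the true fan consists of two shocks.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}(b)]
Mark the strong fronts at time $t_0$. We argue by induction on the collisions. The distance between a marked $1$-front and a marked $2$-front to its right only increases, so such fronts never lie at the same point. By part (a) of the proposition, interactions inside a colliding block cannot lower $\cG$ by more than the collision does. Lemma \ref{mark} then shows that each collision is a finite sequence of interactions.

Let $\hat\lambda$ bound the speeds, and divide $[t_0,t_1)$ into steps of length at most $r/(4\hat\lambda)$. Cover each time strip by trapezoids with bases $[jr/4,(j+3)r/4]$, $j\in\mathbb Z$, whose sides move inward with speed $\hat\lambda$. The collisions in one trapezoid form a sequence of interactions in the block of fronts lying on its base. The base is shorter than $r$, so Lemma \ref{mark}(b) applies to this block. Each front lies on at most four bases. Therefore the number of collisions in the strip, and the value of $\sum n_\alpha$ at its end, are bounded in terms of $\sum n_\alpha$ at its beginning. Iterating over the strips completes the proof.
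\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} D. Amadori and W. Shen, Global existence of large BV solutions in a model of granular flow, \emph{Comm. Partial Differential Equations} 34 (2009), 1003--1040.
\bibitem{ACC} F. Ancona, L. Caravenna and C. Christoforou, Exponential stability of large BV solutions in a model of granular flow, arXiv:2205.06174.
\bibitem{BB} P. Baiti and A. Bressan, The semigroup generated by a Temple class system with large data, \emph{Differential Integral Equations} 10 (1997), 401--418.
\bibitem{BDS} P. Baiti and E. Dal Santo, Front tracking for a $2\times2$ system of conservation laws, \emph{Electron. J. Differential Equations} (2012), No. 220.
\bibitem{Bi} S. Bianchini, The semigroup generated by a Temple class system with non-convex flux function, \emph{Differential Integral Equations} 13 (2000), 1529--1550.
\bibitem{Br} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem}, Oxford University Press, 2000.
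\bibitem{BC} A. Bressan and R. M. Colombo, The semigroup generated by $2\times2$ conservation laws, \emph{Arch. Rational Mech. Anal.} 133 (1995), 1--75.
\bibitem{BDL} A. Bressan and C. De Lellis, A remark on the uniqueness of solutions to hyperbolic conservation laws, \emph{Arch. Ration. Mech. Anal.} 247 (2023).
\bibitem{BLY} A. Bressan, T.-P. Liu and T. Yang, $L^1$ stability estimates for $n\times n$ conservation laws, \emph{Arch. Ration. Mech. Anal.} 149 (1999), 1--22.
\bibitem{BMV} A. Bressan, E. Marconi and G. Vaidya, Uniqueness domains for $L^\infty$ solutions of $2\times2$ hyperbolic conservation laws, arXiv:2505.00420.
\bibitem{DH} C. M. Dafermos and L. Hsiao, Hyperbolic systems of balance laws with inhomogeneity and dissipation, \emph{Indiana Univ. Math. J.} 31 (1982), 471--491.
\bibitem{HK} K. P. Hadeler and C. Kuttler, Dynamical models for granular matter, \emph{Granular Matter} 2 (1999), 9--18.
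\bibitem{LY} T.-P. Liu and T. Yang, $L^1$ stability for $2\times2$ systems of hyperbolic conservation laws, \emph{J. Amer. Math. Soc.} 12 (1999), 729--774.
\bibitem{Sh} W. Shen, On the shape of avalanches, \emph{J. Math. Anal. Appl.} 339 (2008), 828--838.
\end{thebibliography}

\end{document}
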